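# Dominance in acyclic CP-nets is PSPACE-complete, even on a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basic question about a preference model is whether it prefers one given outcome to another. For acyclic CP-nets this dominance problem has been known for over twenty years to be NP-hard and in PSPACE. We prove that it is PSPACE-complete. Hardness holds for binary variables with at most three parents and bounded bandwidth. It also holds when the dependency graph is a directed path and the domains have constant size. Consequently, optimality and strong equivalence under added constraints are PSPACE-complete for qualitative optimization problems with acyclic CP-net preferences. So is planning over chain causal graphs with bounded domains.

## 1. Introduction

A qualitative optimization problem, in the sense of Faber, Truszczyński and Woltran [5], has a *generator*, which specifies the feasible outcomes, and a *selector*, which compares them. They show that two problems are interchangeable under added constraints exactly when the generators are strongly equivalent and the selectors make the same strict comparisons between models. Their selectors are the preference rules of answer-set optimization [2]. For these rules a comparison takes polynomial time, and interchangeability is coNP-complete.

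The complexity of this theory therefore rests on the cost of a single comparison. For acyclic CP-nets [1], the standard graphical language for qualitative preferences, that cost has remained unknown. We determine it.

### Previous results

- **NP-hardness.** Domshlak and Brafman [4] and Boutilier et al. [1] showed that dominance is polynomial for binary trees and for binary polytrees of bounded indegree. It is NP-complete for binary acyclic nets with polynomially many directed paths. Their work left the general acyclic case open. Later completeness results for voting over CP-nets [10] also assume polynomially many paths.
- **Long proofs of dominance.** Domshlak [3] showed that shortest improving sequences in binary acyclic nets can be exponential in the number of variables. This does not exclude other short certificates.
- **Cyclic nets.** Goldsmith, Lang, Truszczyński and Wilson [7] proved PSPACE-completeness when cyclic dependencies are allowed.
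- **Planning.** Jonsson, Jonsson and Lööw [8] proved that planning with acyclic causal graphs is PSPACE-complete. For directed paths, Giménez and Jonsson [6] proved NP-hardness with domains of size 5.

The planning results do not apply directly to CP-nets. A planning instance can forbid both the change from $a$ to $b$ and the change from $b$ to $a$. In a CP-net, exactly one of the two is allowed in every context.

### New results

**Theorem A.** There is a constant $w$ such that dominance is PSPACE-complete for binary acyclic CP-nets on variables $X_1,X_2,\dots$ in which each $X_j$ has at most three parents, all among $X_{j-w},\dots,X_{j-1}$.

In particular, hardness holds with bounded degree and bounded treewidth.

**Theorem B.** There is a constant $d$ such that dominance is PSPACE-complete for CP-nets whose dependency graph is a directed path and whose variables have at most $d$ values.

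Both theorems use the original definition of CP-nets: all tables are explicit and complete, and every row is a strict total order. In both reductions the net and the target outcome depend only on the input length. Section 6 derives consequences for strong equivalence, compilation, planning, Boolean networks and consistency.

Both proofs match a limited supply of flips near the root against a demand for flips near the sink. This idea appears, with a polynomial supply, in [6]. The main task here is to enforce an exponentially long sequence of tests with complete tables and no feedback.

## 2. Preliminaries

A *CP-net* is a directed graph on variables with finite domains. For each variable and each assignment to its parents, it gives a strict total order on the values of that variable. An *outcome* assigns values to all variables. An *improving flip*, or simply a *flip*, changes one variable to a value that is better given the current values of its parents.

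A *run* is a finite sequence of outcomes connected by flips. We call its indices *times*. For $\alpha\ne\beta$, the outcome $\beta$ *dominates* $\alpha$, written $\beta\succ\alpha$, if there is a run from $\alpha$ to $\beta$. In an acyclic net this is a strict partial order, and it coincides with preferential entailment [1].

Dominance is in PSPACE: guess the run one flip at a time and apply Savitch's theorem. It remains to prove hardness.

A *test* is a condition on an assignment, and a *script* is a finite sequence of tests. A sequence of assignments *displays* the script $\tau_1\cdots\tau_k$ if there are times $t_1\le\dots\le t_k$ such that $\tau_j$ holds at $t_j$. Equal times are allowed. A Boolean variable *rises* when it changes from 0 to 1, and *falls* when it changes from 1 to 0.

## 3. Encoding computation by a script

Fix a deterministic one-tape polynomial-space machine for a PSPACE-complete language. Write its configurations as words over a finite alphabet $\Gamma$ with blank symbol $\#$. Arrange that acceptance erases the whole configuration, including the head marker, while rejection leaves the marker forever.

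One step is then a map $F:\Gamma^n\to\Gamma^n$ of the form
$$F(y)_i=\delta(y_{i-1},y_i,y_{i+1}),\qquad y_0=y_{n+1}=\#,$$
where $\delta$ is fixed and $\delta(\#,\#,\#)=\#$.

Put $N=2^n$. Call $z\in\Gamma^n$ *good* if $F^{2N-1}(z)=\#^n$. In that case $F^{2N}(z)=\#^n$ as well. Deciding goodness is PSPACE-hard: pad the initial configuration to a polynomial length $n$ such that the computation uses at most $n$ cells and $2^n$ steps.

Introduce $m=2n|\Gamma|$ Boolean variables, called *bits*:
$$x_{r,i,a}\qquad(r\in\{0,1\},\ 1\le i\le n,\ a\in\Gamma).$$
Here $r$ is the *bank* and $i$ is the *cell*. Let $\operatorname{code}_r(y)=\{x_{r,i,y_i}:1\le i\le n\}$. Identifying an assignment with its set of true bits, define
$$\xi_z=\operatorname{code}_0(z)\cup\operatorname{code}_1(\#^n),\qquad
\xi_*=\operatorname{code}_0(\#^n)\cup\operatorname{code}_1(\#^n).$$

For each bank $r$ we define four groups of clauses. Cell $i$ contributes the following.

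- $A_r$: the unit clauses $\neg x_{r,i,a}$, for all $a$.
- $B_r$: the unit clauses $x_{r,i,a}$, for all $a$.
- $C_r$: the clauses $\neg x_{r,i,a}\vee\neg x_{r,i,b}$, for $a\ne b$.
- $D_r$: for each triple $(a_{-1},a_0,a_1)$ with $a_j=\#$ whenever $i+j\notin[1,n]$, the clause
$$x_{r,i,\delta(a_{-1},a_0,a_1)}\ \vee\bigvee_{\substack{j\in\{-1,0,1\}\\1\le i+j\le n}}\ \bigvee_{b\ne a_j}x_{1-r,i+j,b}.$$

Each cell $i$ contributes $O(1)$ clauses, and they involve only cells $i-1,i,i+1$.

A *round* is a script that lists the clauses of
$$A_1,\ B_1,\ C_1,\ D_1,\ A_0,\ B_0,\ C_0,\ D_0$$
group by group, in any order within each group.

If $z$ is good, its *canonical sequence* starts at $\xi_z$ and proceeds as follows. For $t=1,\dots,2N$, with $r=t\bmod2$, set bank $r$ to all zeros, then to all ones, and then to $\operatorname{code}_r(F^t(z))$. These three assignments satisfy $A_r$, $B_r$ and $C_r\cup D_r$, respectively. The sequence ends at $\xi_*$, and every bit rises exactly $N$ times.

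**Lemma 1.** Let $S$ be a round, and suppose that a sequence of assignments from $\xi_z$ to $\xi_*$ displays $S^N$. Then every bit rises at least $N$ times. If every bit rises exactly $N$ times, then $z$ is good.

*Proof.* Fix times at which the tests are met. Divide $S^N$ into $2N$ steps, where step $t$ is $A_rB_rC_rD_r$ with $r=t\bmod2$. In each of its $N$ steps, a bit rises between its $A$-test and its $B$-test. This proves the first claim.

Suppose there are no other rises. Then no bit of bank $r$ rises between the last $B$-test of step $t$ and the first test of step $t+2$, or the end of the sequence if there is no such step. During this interval a clause of $C_r$ stays true once it is true. So there is a word $y^t$ such that, from the last $C$-test of step $t$ to the end of the interval, all true bits of bank $r$ lie in $\operatorname{code}_r(y^t)$. Similarly, until step 2 all true bits of bank 0 lie in $\operatorname{code}_0(y^0)$, where $y^0=z$.

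Every $D$-test of step $t$ is therefore satisfied by a bit of
$$\operatorname{code}_r(y^t)\cup\operatorname{code}_{1-r}(y^{t-1}).$$
Apply this to the clause for cell $i$ and the triple of $y^{t-1}$ around $i$. Only its first literal can belong to that set, so $y^t_i=F(y^{t-1})_i$. Hence $y^t=F^t(z)$ for all $t$. The final content of bank 1 gives $y^{2N-1}=\#^n$. ∎

We must now build nets that force $S^N$ to be displayed while limiting the number of rises.

## 4. Binary nets: proof of Theorem A

We write $v:=f$ to say that the preferred value of $v$ is the Boolean function $f$ of its parents. A flip of $v$ sets it to the current value of $f$.

### 4.1 Limiting the rises

For $g\ge1$, the *clock of order $g$* is the net
$$s_0:=1,\qquad d_j:=s_{j-1},\qquad s_j:=s_{j-1}\oplus d_j\qquad(1\le j\le g).$$
Its output is $s_g$. It starts at all zeros. Its target has $s_0=d_1=1$ and all other variables zero.

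**Lemma 2.** In a run from the start, the output flips at most $2^g$ times. In some run from the start to the target, it flips exactly $2^g$ times.

*Proof.* A binary variable that starts at its preferred value flips at most as often as that preferred value changes. So $d_j$ flips at most as often as $s_{j-1}$, and $s_j$ at most twice as often as $s_{j-1}$. The root flips at most once.

For equality, flip $s_0$. Then, for $j=1,\dots,g$, insert flips of $s_j,d_j,s_j$ after every flip of $s_{j-1}$. This run ends at the target. ∎

The *base net* has, for each bank $r$, a clock of order $n+1$ with output $c_{r,0}$, together with the variables
$$c_{r,i}:=c_{r,i-1},\qquad x_{r,i,a}:=c_{r,i}\qquad(1\le i\le n).$$
The bits start at $\xi_z$ and have target $\xi_*$. Each $c_{r,i}$ has start and target 0.

Each $c_{r,i}$ flips at most $2N$ times, so it equals 1 during at most $N$ maximal time intervals. The bit $x_{r,i,a}$ can rise only during such an interval, and cannot fall during one. Thus it rises at most $N$ times.

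If $z$ is good, the base net can follow the canonical sequence. In a step for bank $r$, lower all bits of the bank, flip $c_{r,0},\dots,c_{r,n}$ in order, and raise all bits of the bank. Then flip $c_{r,0},\dots,c_{r,n}$ again and lower the unwanted bits. This uses exactly $2N$ flips of each clock output.

By Lemma 1, for every round $S$:

> $(*)$ The word $z$ is good if and only if some run of the base net from its start to its target displays $S^N$.

### 4.2 Compressing scripts

Temporarily add a parentless variable $p$, the *pump*, and allow it to flip in either direction at any time. No test will mention $p$. We replace it by ordinary variables in Section 4.4.

We repeatedly extend the net by new variables, which are never parents of old ones. A script $S'$ of an extension *represents* a script $S$ of the old net if the following hold for runs with arbitrary initial outcomes.

- **(R1)** Every run of the extension that displays $S'$ also displays $S$.
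- **(R2)** Given a run of the old net that displays $S$, and any initial values of the new variables, one can insert flips of the new variables and of $p$ to obtain a run that displays $S'$.

Representation is transitive. It survives the addition of further variables, since these can be left idle.

It also respects concatenation: if $S_1'$ represents $S_1$ and $S_2'$ represents $S_2$ in the same extension, then $S_1'S_2'$ represents $S_1S_2$. To see this, cut the run between the two scripts and treat the two parts in turn. The scripts $S_1'$ and $S_2'$ may use the same new variables, because (R2) permits arbitrary initial values.

A *term* is a conjunction of at most two literals. A script is *short* if it consists of at most three terms.

**Lemma 3.** Let $S$ be a script of $k$ terms, or a single clause with $k$ literals. Then $S$ is represented by a short script that mentions only new variables. The number of new variables is bounded by a function of $k$. Each has at most three parents, taken from $p$, the variables of $S$, and the other new variables.

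*Proof.* For a script of terms $\tau_1\cdots\tau_k$, add the gadget
$$u_1:=p\wedge\tau_1,\qquad u_j:=u_{j-1}\wedge\tau_j\quad(2\le j\le k).\tag{1}$$
For a clause $\ell_1\vee\dots\vee\ell_k$, add the gadget
$$u_1:=p\wedge\ell_1,\qquad u_j:=u_{j-1}\vee(p\wedge\ell_j)\quad(2\le j\le k).\tag{2}$$
In both cases let
$$S'=(\neg u_1\wedge\neg u_2)\,(\neg u_3\wedge\neg u_4)\cdots(u_k).$$
This script lists the $k$ negative literals in pairs, with the last one alone if $k$ is odd, and then lists $u_k$. It has $\lceil k/2\rceil+1$ terms.

For (R1), suppose $S'$ is displayed. There are times $t_1\le\dots\le t_k$ with $u_j=0$ at $t_j$, and $u_k=1$ at a later time. So $u_k$ rises from some time $e_k\ge t_k$ at which its rule is true.

In case (1), both $\tau_k$ and, if $k>1$, $u_{k-1}$ hold at $e_k$. Then $u_{k-1}$ rises from some time $e_{k-1}$ with $t_{k-1}\le e_{k-1}<e_k$. Continuing gives $e_1<\dots<e_k$ with $\tau_j$ true at $e_j$. In case (2), the same descent continues until it finds a true literal, which happens at $u_1$ at the latest.

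For (R2), either gadget can be *cleared* at any time: set $p=0$, lower those of $u_1,\dots,u_k$ that are true, in that order, and restore $p$. Do this at the beginning, so that all negative terms of $S'$ hold. In case (1), raise $u_j$ when $\tau_j$ is met. In case (2), raise $u_j,\dots,u_k$ when some $\ell_j$ is true. During these insertions set $p=1$, and restore it afterwards. The original flips remain legal.

Thus $S'$ represents $S$. Since $\lceil k/2\rceil+1<k$ for $k\ge4$, repeating construction (1) produces a short script. ∎

### 4.3 Forcing the computation

Let $S$ be a round in which each group is listed cell by cell.

For each group $G$, we build short scripts $R_{G,1},\dots,R_{G,n}$ such that $R_{G,i}$ represents the clauses of $G$ from cells $1,\dots,i$. To get $R_{G,i}$, represent each clause of cell $i$ by a short script, append these scripts to $R_{G,i-1}$ (empty for $i=1$), and apply Lemma 3. This adds $O(1)$ variables per cell.

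Concatenate the eight scripts $R_{G,n}$ and apply Lemma 3. The result is a short script $R_0$ representing $S$. For $j=1,\dots,n$, apply Lemma 3 to $R_{j-1}R_{j-1}$ to obtain $R_j$. Then $R_n$ represents $S^N$, and we have added $O(n)$ variables.

Finally, attach one more gadget (1) to $R_n$. All gadget variables start at 0. The variables of this last gadget have target 1, and all other gadget variables have target 0. The pump has start and target 0.

In a run from start to target, the last gadget goes from all zeros to all ones. By the proof of (R1), the run displays $R_n$, and hence $S^N$. So $z$ is good by $(*)$.

Conversely, if $z$ is good, $(*)$ and (R2) give a run that displays $R_n$ and brings the base net to its target. Raise the variables of the last gadget as the terms of $R_n$ are met. At the end, clear all other gadgets and set $p=0$. This reaches the target.

### 4.4 Removing the pump

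Arrange the variables other than $p$ into consecutive blocks of bounded size:

1. the two clocks, side by side, with one block for each index $j$;
2. for each cell $i$, a block containing $c_{0,i}$, $c_{1,i}$, the bits of cell $i$, and (if $i>1$) the gadgets built for cell $i-1$;
3. a block for the gadgets of cell $n$;
4. one block for each of $R_0,\dots,R_n$, and one for the last gadget.

Every parent other than $p$ lies in the same block as its child or in one of the two preceding blocks.

Let $V=O(n)$ be the number of variables, including $p$. If the target is reachable, a shortest run flips $p$ an even number of times, fewer than $2^V$. By appending flips of $p$, we can make this number exactly $2^V$.

Put a clock of order $V$, with output $p_0$, before all the blocks. Add a variable $p_j:=p_{j-1}$ to the $j$th block, with start and target 0. In that block, replace $p$ by $p_j$. The result is an ordinary acyclic CP-net.

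Each flip of $p$ can be simulated by flipping $p_0,p_1,\dots$ in order. Conversely, a run of the new net yields a run with the pump: before each flip of a gadget variable in block $j$, set $p$ to the current value of $p_j$. So the target is still reachable exactly when $z$ is good.

Order each block topologically. Every variable has at most three parents, all within a bounded distance before it. The net has $O(n)$ variables and is constructible in polynomial time. This proves Theorem A. ∎

## 5. Paths: proof of Theorem B

On a path, all tests and all stored bits must share a single channel. We encode tests as the heights of peaks in the trajectory of a variable. One numerical budget will then exclude both failed tests and extra rises.

Let $k\ge3$ be a constant, fixed in Section 5.4. Some values of each variable receive a *level* in $\{0,\dots,k\}$; the others have no level. Except at the sink, start and target values have level 0. In this section, a run is always a run of an initial part of the path from its start values to its target values.

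For a given variable, the test $[0]$ means "the level is 0". For $h\ge1$, the test $[h]$ means "the level is at least $h$". A value with no level passes neither kind of test. The variable *shows* a word $h_1\cdots h_l$ over $\{1,\dots,k\}$ if it displays
$$[0][h_1][0][h_2]\cdots[0][h_l][0].$$

### 5.1 Ladders

A *ladder* is a variable with values $0,\dots,K$. *Rung* $j$ joins $j-1$ to $j$ and carries a test on the parent. The rung is *enabled* when its test holds.

Given a value of the parent, cut $\{0,\dots,K\}$ into intervals at the disabled rungs. Values in lower intervals are preferred to values in higher intervals. Within an interval, higher values are preferred. This is a strict total order.

Thus an upward flip is allowed exactly when all rungs it crosses are enabled. A downward flip is allowed exactly when it crosses a disabled rung. We use two consequences.

- **(L1)** If the ladder is at a value $\le a$ and later at a value $\ge b>a$, then in between the parent displays the tests of rungs $a+1,\dots,b$. Indeed, take the first upward crossing of each rung. Conversely, while the parent displays these tests, the ladder can climb from $a$ to $b$.
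- **(L2)** A downward flip across both a rung $[0]$ and a rung $[h]$ with $h\ge1$ is always allowed, since these tests are incompatible.

Given nonempty scripts $\lambda_1,\dots,\lambda_s$ with $s\le k$, form the ladder whose rungs read $\lambda_1\cdots\lambda_s$. Its start and target are the value 0, which has level 0. The value at the end of $\lambda_h$ has level $h$. We use two kinds of such ladders, each with an associated substitution $\varphi$.

- **Prefix ladder.** Given nonempty words $u_1,\dots,u_s$, obtain $\lambda_h$ from $u_h$ by replacing each letter $g$ with $[0][g]$. Put $\varphi(h)=u_1\cdots u_h$.
- **Padding ladder.** Take $\lambda_1=[0][1]$, $\lambda_2=[0][2]$, and $\lambda_h=[h]$ for $3\le h\le k$. Put $\varphi(1)=1$, and let $\varphi(h)$ be the two-letter word $1\,h$ for $h\ge2$.

Extend $\varphi$ to words letter by letter.

**Lemma 4.** If such a ladder shows $v$, its parent shows $\varphi(v)$. If its parent shows $\varphi(v)$, flips of the ladder can be inserted so that it shows $v$.

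*Proof.* For both kinds, displaying $\lambda_1\cdots\lambda_h$ is equivalent to displaying $[0][g_1]\cdots[0][g_l]$, where $\varphi(h)=g_1\cdots g_l$.

For the first claim, apply (L1) to each passage from level 0 to level at least $h$. The final $[0]$ holds at the end of the run. For the second claim, process each letter $h$ by climbing to level $h$ and then returning to 0, which (L2) permits. ∎

### 5.2 Storing a bit

A *register* is specified by a start bit, a target bit, and two nondecreasing maps $f_0,f_1$ from $\{1,\dots,k\}$ to itself that fix 1 and 2. It is a ladder with distinguished values
$$L_k<\dots<L_1<L_0<U_0<U_1<\dots<U_k,$$
where $L_h$ and $U_h$ have level $h$. The rungs between them are as follows. Intermediate values have no level.

| From | Up to | Rungs |
|---|---|---|
| $L_h$, $h\ge2$ | $L_{h-1}$ | $[f_0(h)]$ |
| $L_1$ | $L_0$ | $[1][0]$ |
| $L_0$ | $U_0$ | $[0][2][0]$ |
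| $U_0$ | $U_1$ | $[0][1]$ |
| $U_{h-1}$, $h\ge2$ | $U_h$ | $[f_1(h)]$ |

The values $L_h$ form *side* 0, and the values $U_h$ form side 1. The start and target are the level-0 values on the sides given by the start and target bits.

A *module* is a register with a padding ladder as its child. The module shows a word when its padding ladder does. The padding prevents two peaks from merging when the register changes sides.

Let $v=h_1\cdots h_l$ be a nonempty word and let $b=(b_1,\dots,b_l)\in\{0,1\}^l$. Write $b_0$ and $b_{l+1}$ for the start and target bits. Define the word $v^b$ as follows:

- replace each $h_t$ by $f_{b_t}(h_t)$;
- for $0\le t\le l$, insert a letter 2 between positions $t$ and $t+1$ whenever $(b_t,b_{t+1})=(0,1)$.

So each rise of the stored bit is recorded by a letter 2.

**Lemma 5.**

(a) If a module shows $v$, and $v$ has no letter 1, then the parent of the register shows $v^b$ for some $b$.

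(b) For any $v$ and $b$, obtain $v'$ from $v^b$ by inserting a 1 immediately before the image of each $h_t\ge2$. If the parent of the register shows $v'$, flips can be inserted so that the module shows $v$.

*Proof.* (a) By Lemma 4, the register shows $1\,h_1\,1\,h_2\cdots1\,h_l$. Let $\theta_t$ be the time at which $[h_t]$ is met, and let $b_t$ be the side of the register at that time. Let $\theta_0$ and $\theta_{l+1}$ be the first and last times of the run.

We claim that for $0\le t\le l$, between $\theta_t$ and $\theta_{t+1}$, the parent displays the following, in order:

1. $[f_0(h_t)]$, if $t\ge1$ and $b_t=0$;
2. $[0][2][0]$ if $(b_t,b_{t+1})=(0,1)$, and $[0]$ otherwise;
3. $[f_1(h_{t+1})]$, if $t<l$ and $b_{t+1}=1$.

Concatenating these scripts proves (a). We check the claim by cases on $(b_t,b_{t+1})$.

- For $(0,1)$, it follows directly from (L1).
- For $(0,0)$ with $t\ge1$, the register visits level 0 in this interval. So it climbs from a value $\le L_{h_t}$ to a value $\ge L_0$, and (L1) applies.
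- For $(1,1)$ with $t<l$, it likewise climbs from a value $\le U_0$ to a value $\ge U_{h_{t+1}}$, and (L1) applies.
- In all remaining cases, only $[0]$ is claimed. If $t=0$ or $t=l$, this holds at the start or the end of the run. Otherwise the register displays $[0][1][0]$ in the interval. It therefore climbs from a value $\le L_1$ to a value $\ge L_0$, or from a value $\le U_0$ to a value $\ge U_1$. Both climbs cross a rung $[0]$.

(b) By Lemma 4, it suffices to make the register show the padded version of $v$. We process $h_t$ and its padding letter on side $b_t$. To change sides upward, climb from $L_0$ to $U_0$ while the parent shows the inserted letter 2. To change sides downward, flip from $U_0$ to $L_0$.

For a letter $h$ processed on side $c$, the parent displays $[0][f_c(h)][0]$. By monotonicity, $[f_c(h)]$ implies $[f_c(h')]$ for all $1\le h'\le h$. On side 1, the register can therefore climb from $U_0$ to $U_h$ and flip back down. On side 0, it can flip down from $L_0$ to $L_h$ and climb back. All the downward flips are allowed by (L2). ∎

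### 5.3 A prescribed supply

**Lemma 6.** For every $M\ge1$ there is a path of $O(1+\log M)$ three-valued variables whose last variable can show exactly the words of length at most $M$.

*Proof.* Write $2M$ in binary as $\varepsilon_1\cdots\varepsilon_g$. Put $a_0=0$ and $a_j=2a_{j-1}+\varepsilon_j$.

The variable $Y_j$ has values $-1,0,1$. Its *class* records whether its value is zero. The root $Y_1$ has the preference order $1\succ0\succ-1$. For $j>1$, the variable $Y_j$ has this order when $Y_{j-1}$ is in its initial class, and the reverse order otherwise. Each $Y_j$ starts at $1-\varepsilon_j$ and has target $(-1)^{a_{j-1}}$.

Before the first class change of its parent, $Y_j$ changes class at most $\varepsilon_j$ times. Each class change of the parent allows at most two more. By induction, $Y_j$ changes class at most $a_j$ times. All these bounds are attained, ending at the targets, if each variable walks to its best value in unit steps at the beginning and after each class change of its parent.

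Give the values $\pm1$ of $Y_g$ level 0, and give the value 0 level $k$. Since $\varepsilon_g=0$, the start and target have level 0. Showing a word of length $l$ requires $2l$ class changes. A run with $a_g=2M$ class changes shows every word of length at most $M$. ∎

### 5.4 Evaluating clauses by monotone maps

Order the $m$ bits of Section 3 cell by cell. The *span* of a clause is the interval from its first bit to its last. A *pass* is a set of clauses with pairwise disjoint spans.

Each group splits into a bounded number of passes: for each $j$ and each residue class modulo 3, take the $j$th clause of every cell in that class. List the passes of the eight groups, in the order of a round, as $P_1,\dots,P_q$. Allowing empty passes, we may take $q$ independent of $n$. Let $S$ be the round obtained by listing their clauses, and set $k=3q+2$.

Pass $P_\pi$ uses the levels $3\pi$, $3\pi+1$ and $3\pi+2$. They mean "satisfied so far", "current clause not yet satisfied" and "failed".

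For a bit $x$ and a value $c\in\{0,1\}$, define a map $f_{x,c}$ that fixes 1 and 2 and acts on the three levels of $P_\pi$ as follows. If $x$ does not occur in $P_\pi$, it fixes them. Otherwise $x$ occurs in exactly one clause $\gamma\in P_\pi$, and we apply these operations in order:

1. If $x$ is the first bit of $\gamma$, send $3\pi$ to $3\pi+1$.
2. If setting $x=c$ satisfies $\gamma$, send $3\pi+1$ to $3\pi$.
3. If $x$ is the last bit of $\gamma$, send $3\pi+1$ to $3\pi+2$.

Each operation fixes all other levels and is nondecreasing. So $f_{x,c}$ is nondecreasing. Since the spans are disjoint, we obtain:

> $(**)$ For an assignment $\xi$, applying the maps $f_{x,\xi(x)}$ in the order of the bits sends $3\pi$ to $3\pi$ if $\xi$ satisfies $P_\pi$, and to $3\pi+2$ otherwise.

### 5.5 The reduction

Put $T=qN$, and let $e$ be the least integer with
$$2^{e-1}>m(T+mN).$$
Let $\psi$ be the substitution of the prefix ladder with $u_1=1$, $u_2=2\,2$, and $u_h=h\,h\,h\,h$ for $3\le h\le k$. Define the *weight* of a word by $\operatorname{wt}(v)=|\psi^e(v)|$. Weight is additive over letters, and
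$$\operatorname{wt}(1)=1,\qquad \operatorname{wt}(2)=2^{e+1}-1,\qquad
\operatorname{wt}(h)-\operatorname{wt}(h-1)=4\,|\psi^{e-1}(h)|\ge4^e\quad(h\ge3).$$

Let $v_0$ be the word $(3,6,\dots,3q)^N$, of length $T$. Set
$$M=\operatorname{wt}(v_0)+(mN+1)\operatorname{wt}(2)-1.$$

The path consists of the following parts, listed **from the sink to the root**:

1. the sink, a ladder with the single rung $[1]$, start 0 and target 1;
2. $n$ prefix ladders with $\varphi(1)=1\,1$;
3. one prefix ladder with $\varphi(1)=(3,6,\dots,3q)$;
4. one module for each bit $x$, in order, with maps $f_{x,0},f_{x,1}$, start bit $\xi_z(x)$ and target bit $\xi_*(x)$;
5. $e$ prefix ladders with substitution $\psi$;
6. the supply of Lemma 6 for $M$.

Both $e$ and $\log M$ are $O(n)$. So the path has $O(n)$ variables, each with at most $8k$ values, and is constructible in polynomial time. The sink can reach its target exactly when its parent shows the one-letter word 1.

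**If the target is reachable, then $z$ is good.** By Lemma 4, the first module shows $v_0$. Apply Lemma 5(a) to the modules in turn. No letter 1 is introduced, letters 2 remain 2, and letters $\ge3$ remain $\ge3$. For $1\le t\le T$, let $\xi_t(x)$ be the side that the lemma assigns, in the module of $x$, to the $t$th letter $\ge3$.

Let $v$ be the word obtained after the last module. By $(**)$, its $t$th letter $\ge3$ equals the $t$th letter of $v_0$ if $\xi_t$ satisfies the corresponding pass, and is larger by 2 otherwise. The number of letters 2 in $v$ is at least the total number of rises in
$$\xi_z,\ \xi_1,\dots,\xi_T,\ \xi_*.\tag{3}$$

By Lemmas 4 and 6, $\operatorname{wt}(v)\le M$. Our choice of $e$ gives
$$(mN+1)\operatorname{wt}(2)<2^{e-1}\,2^{e+1}=4^e.$$
A failed pass would therefore give $\operatorname{wt}(v)\ge\operatorname{wt}(v_0)+4^e>M$. So no pass fails, and (3) displays $S^N$.

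The bound $\operatorname{wt}(v)\le M$ also shows that $v$ has at most $mN$ letters 2. By Lemma 1, each of the $m$ bits rises at least $N$ times in (3). Hence each rises exactly $N$ times, and $z$ is good by the same lemma.

**If $z$ is good, then the target is reachable.** From the canonical sequence choose assignments $\xi_1,\dots,\xi_T$, in order and with repetitions, that satisfy the successive passes. Every bit rises at most $N$ times in (3).

Starting with $v_0$, apply the transformation of Lemma 5(b) for each module in turn. In the module of $x$, use side $\xi_t(x)$ at the $t$th letter $\ge3$. At every other letter, keep the preceding side. Let $v$ be the final word.

By $(**)$, the letters $\ge3$ of $v$ form $v_0$. There are at most $mN$ letters 2. Each module adds at most $T+mN$ letters 1, so $v$ has at most $m(T+mN)\le\operatorname{wt}(2)-1$ letters 1. Thus $\operatorname{wt}(v)\le M$.

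By Lemma 6, the supply can show $\psi^e(v)$. Lemmas 4 and 5(b) now let us insert the flips of the remaining variables, working toward the sink. Every variable ends at its target. This proves Theorem B, with $d=8k$. ∎

## 6. Consequences

### 6.1 Optimality and strong equivalence

Consider optimization problems $(\Theta,\mathcal N)$ over a common finite set of atoms. The generator $\Theta$ is a propositional theory, and the selector $\mathcal N$ is a binary acyclic CP-net on those atoms. As in [5], the feasible outcomes are either the classical models or the answer sets of $\Theta$. A feasible outcome is *optimal* if no feasible outcome dominates it.

Two problems are *strongly gen-equivalent* if they have the same optimal outcomes whenever the same theory over these atoms is added to both generators.

**Corollary 7.** Under either semantics, deciding optimality and deciding strong gen-equivalence are PSPACE-complete. Hardness holds even for generators with two models.

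*Proof.* Optimality is decided in polynomial space by enumerating outcomes and testing feasibility and dominance.

For equivalence, the criterion of [5] carries over: the generators must be strongly equivalent, and the dominance relations must agree on their classical models. Sufficiency is immediate, since answer sets are classical models.

For necessity, let $\chi_I$ be the conjunction of literals describing an outcome $I$. If some added theory makes $I$ feasible for only one generator, also adding $\neg\neg\chi_I$ removes all other outcomes and separates the two problems. If the dominance relations disagree on common models $I,J$, add $\chi_I\vee\chi_J$ and all formulas $a\vee\neg a$. This leaves exactly $I$ and $J$ feasible, and again separates the problems.

Strong equivalence of generators is equivalence in classical logic or in the logic of here-and-there, respectively [9]. So the criterion can be checked in polynomial space.

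For hardness, take an instance $(\mathcal N,\alpha,\beta)$ of Theorem A. Let $\Theta$ consist of $\chi_\alpha\vee\chi_\beta$ and all formulas $a\vee\neg a$. Then $\alpha$ is optimal exactly when $\beta\not\succ\alpha$. Let $\mathcal N'$ be the edgeless net in which every variable prefers its value in $\beta$. By the criterion, $(\Theta,\mathcal N)$ and $(\Theta,\mathcal N')$ are strongly gen-equivalent exactly when $\beta\succ\alpha$ in $\mathcal N$. ∎

### 6.2 Compilation

**Corollary 8.** Unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$, neither class of nets in Theorems A and B has a dominance-preserving translation of polynomial size into a language with polynomial-time comparisons. This holds however long the translation takes to compute. In particular, it applies to the ranked selectors of [2, 5].

*Proof.* In both reductions, the net and the target depend only on $n$. A translation of that net would be polynomial advice for deciding goodness of all words of length $n$. ∎

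### 6.3 Planning and Boolean networks

**Corollary 9.** The following problems are PSPACE-complete:

(a) plan existence when the causal graph is a directed path and the domains have size at most $d$;

(b) asynchronous reachability in Boolean networks whose interaction graph is acyclic, has indegree at most three, and has bandwidth at most $w$.

*Proof.* Membership follows as for dominance. For (a), turn each possible flip in Theorem B into an operator whose precondition gives the values of the variable and its parent. There are at most $d^3$ operators per variable. For (b), the flips under the rules $v:=f$ of Theorem A are exactly the asynchronous transitions of the Boolean network with those rules. ∎

### 6.4 Consistency with complete tables

A possibly cyclic net is *consistent* if it has no cycle of flips. Goldsmith et al. [7] proved that consistency is PSPACE-complete for generalized nets, whose tables are given by formulas and may be incomplete. Theorem A gives hardness with complete tables.

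**Corollary 10.** Consistency is PSPACE-complete for binary CP-nets in which each variable has a rule $v:=f$, with $f$ a formula in the other variables.

*Proof.* A cycle can be guessed in polynomial space. For hardness, take an instance $(\mathcal N,\alpha,\beta)$ of Theorem A, and write $X$ for its tuple of variables. Add two variables with rules
$$t:=s,\qquad s:=(\neg t\wedge X=\beta)\vee(t\wedge X\ne\alpha).$$
The old variables follow $\mathcal N$ when $t=0$, and prefer their values in $\alpha$ when $t=1$.

If $\beta\succ\alpha$, start with $X=\alpha$ and $s=t=0$. Move to $\beta$, raise $s$ and $t$, return to $\alpha$, and lower $s$ and $t$. This is a cycle.

Conversely, consider a cycle. If $t$ were constant on it, then $X$ would follow an acyclic net and hence be constant, and then $s$ would be constant too. So $t$ changes. Between a rise of $t$ and its next fall, $s$ falls, which requires $X=\alpha$. After that, $X$ stays at $\alpha$ until $t$ falls. Before $t$ rises again, $s$ must rise, which requires $X=\beta$. Hence $\mathcal N$ has a run from $\alpha$ to $\beta$. ∎

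## 7. Remaining cases

For binary acyclic nets, dominance is polynomial with one parent per variable [1] and PSPACE-complete with three. Our proof does not settle the case of two parents. We have also not tried to minimize the domain size $d$ in Theorem B.
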